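\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}_{\ge 0}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\vp}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cJ}{{\mathcal J}}

\title{\Large A short proof of non-condensation for Bose-Einstein particles with balanced potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S. Cai showed that isotropic measure-valued solutions of the Boltzmann equation for Bose-Einstein particles with a balanced potential satisfy $F_t(\{0\})\le e^{ct}F_0(\{0\})$, so that no condensate is created in finite time. We derive this theorem, with a smaller constant $c$, from one pointwise inequality for the symmetrized collision integrand. The cubic collision integral is not decomposed, and no limit is taken inside it. The same computation applies to a larger class of potentials, and it propagates the moment of order $-1/2$ for every vanishing order $\eta\ge1$, where $\eta\ge3/2$ was assumed before.
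\end{abstract}

\section{Introduction}

The velocity distribution $f({\bf v},t)\ge0$ of a dilute, spatially homogeneous Bose gas is governed by the equation of Nordheim \cite{N} and Uehling and Uhlenbeck \cite{UU},
\begin{equation}\label{eq}
\partial_t f=\int_{{\mathbb R}^3\times{\mathbb S}^2}B\,\big(f'f_*'(1+f+f_*)-ff_*(1+f'+f_*')\big)\dd\omega\dd{\bf v}_*.
\end{equation}
Here $f_*,f',f_*'$ are the values of $f$ at ${\bf v}_*$, ${\bf v}'={\bf v}-(({\bf v}-{\bf v}_*)\cdot\omega)\omega$ and ${\bf v}_*'={\bf v}+{\bf v}_*-{\bf v}'$. Throughout the paper
\begin{equation}\label{B}
\begin{gathered}
B=(4\pi)^{-2}|({\bf v}-{\bf v}_*)\cdot\omega|\,\Phi(|{\bf v}-{\bf v}'|,|{\bf v}-{\bf v}_*'|),\\
0\le\Phi\in C_b(\R^2),\qquad \Phi(r,\rho)=\Phi(\rho,r).
\end{gathered}
\end{equation}
For a real radial potential $\phi$ with Fourier transform $\wh\phi$, the weak-coupling regime corresponds to $\Phi(r,\rho)=(\wh\phi(r)+\wh\phi(\rho))^2$.

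Global isotropic measure-valued solutions were constructed by Lu \cite{Lu04}. For hard spheres, $\Phi\equiv1$, they can form an atom at zero energy in finite time \cite{EV,Lu13}. Condensation at low temperature still occurs for monotone kernels with $\wh\phi(r)$ of order $r^\eta$ near $0$. This is due to Cai and Lu for $\eta<1/4$ \cite{CL19} and, for a class of initial data, for $\eta<1$ \cite{CL26}. Luo and Liu \cite{LL} removed the restriction on the data. We consider the remaining range $\eta\ge1$, where Cai \cite{Cai} showed that condensation does not occur.

We first recall the weak formulation used in \cite{Cai,CL19}. Let ${\mathcal B}_1^+(\R)$ be the set of positive Borel measures $F$, in the energy variable $x=|{\bf v}|^2/2$, with finite mass $N(F)=\int\dd F$ and energy $E(F)=\int x\dd F$. Put $M_{-1/2}(F)=\int x^{-1/2}\dd F\in[0,\infty]$. For $x,y,z\ge0$ let $x_*=(y+z-x)_+$ and
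\begin{gather*}
\Delta\vp(x,y,z)=\vp(x)+\vp(x_*)-\vp(y)-\vp(z),\\
\cK[\vp]=W\Delta\vp,\qquad
\cJ[\vp](y,z)=\frac12\int_0^{y+z}\cK[\vp](x,y,z)\sqrt x\dd x .
\end{gather*}
When $xyzx_*>0$, the kernel $W$ is
\begin{equation}\label{W1}
W(x,y,z)=\frac1{4\pi\sqrt{xyz}}\int_I\dd s\int_0^{2\pi}\Phi(\sqrt2s,\sqrt2Y_*)\dd\theta,
\end{equation}
where
\begin{gather*}
I=\big[\,|\sqrt x-\sqrt y|,\ \sqrt x+\sqrt y\,\big]\cap\big[\,|\sqrt{x_*}-\sqrt z|,\ \sqrt{x_*}+\sqrt z\,\big],\\
Y_*=\big|\sqrt{z-u}+e^{{\rm i}\theta}\sqrt{x-u}\,\big|,\qquad u=\frac{(x-y+s^2)^2}{4s^2}.
\end{gather*}
On the boundary,
\begin{equation}\label{W2}
\begin{aligned}
W(0,y,z)&=\Phi\big(\sqrt{2y},\sqrt{2z}\big)/\sqrt{yz}&&(y,z>0),\\
W(x,0,z)=W(x,z,0)&=\Phi\big(\sqrt{2x},\sqrt{2(z-x)}\big)/\sqrt{xz}&&(z\ge x>0),
\end{aligned}
\end{equation}
and $W=0$ elsewhere. (In \cite{Cai} the second line is used only for $z>x$. This gives the same $\cK[\vp]$, because $\Delta\vp(x,0,x)=\Delta\vp(x,x,0)=0$.)

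\begin{definition}\label{def}
A family $\{F_t\}_{t\ge0}\subset{\mathcal B}_1^+(\R)$ with constant mass and energy is a conservative measure-valued isotropic solution of Eq.~\eqref{eq} if, whenever $\vp\in C_b^1(\R)$ and $\vp'$ is Lipschitz, the function $t\mapsto\int\vp\dd F_t$ is $C^1$ and
\begin{equation}\label{weak}
\frac{\rm d}{{\rm d}t}\int_{\R}\vp\dd F_t=\int_{\R^2}\cJ[\vp]\dd F_t^{\otimes2}+\int_{\R^3}\cK[\vp]\dd F_t^{\otimes3},\qquad t\ge0.
\end{equation}
\end{definition}

\begin{remark}\label{standard}
The following facts belong to the standard setting \cite{CL19,CL26,LL} and hold for every kernel \eqref{B}. They are taken as known in \cite{Cai}; for completeness we check them in Section 3.

(1) In \eqref{W1} one has $u\le\min\{x,z\}$ and $|I|=2\sqrt{\min\{x,y,z,x_*\}}$. Thus, if $\langle\cdot\rangle$ denotes the mean over $I\times[0,2\pi]$,
\begin{equation}\label{mean}
W(x,y,z)=\sqrt{\frac{\min\{x,y,z,x_*\}}{xyz}}\ \big\langle\Phi(\sqrt2s,\sqrt2Y_*)\big\rangle .
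\end{equation}

(2) For $\vp\in C_b^1(\R)$, the function $\cK[\vp]$ is bounded, and it vanishes where $x_*=0$.

(3) $W(x,y,z)=W(x,z,y)$.
\end{remark}

The balanced potentials of \cite{Cai} are defined as follows.

\begin{assumption}\label{assp}
$\Phi(r,\rho)=(\wh\phi(r)+\wh\phi(\rho))^2$ with $\wh\phi$ continuous on $\R$, and
\[
0\le\wh\phi(r)\le b_0\frac{r^\eta}{1+r^\eta},\qquad
\wh\phi(ar)\le k(a)\wh\phi(r)\qquad(r\ge0,\ 1<a\le\sqrt2)
\]
for some $b_0>0$, $\eta\ge1$ and $k\in C^1([1,\sqrt2])$ with $k(1)=1$. We write $q_1=\max_{[1,\sqrt2]}(2kk')_+$.
\end{assumption}

{\bf Main Result.} Our proof uses only one consequence of this assumption, a one-sided Lipschitz bound: for some $L\ge0$,
\begin{equation}\label{H}
\Phi(0,0)=0,\qquad \Phi(r,\rho)-\Phi(r,\sigma)\le L(r+\rho)(\rho-\sigma)\quad(r\ge0,\ \rho\ge\sigma\ge0).
\end{equation}

\begin{theorem}\label{main}
Let Assumption \ref{assp} hold and put $L=b_0^2q_1$, or more generally let $\Phi$ satisfy \eqref{B} and \eqref{H}. Let $F_t$ be any conservative measure-valued isotropic solution of Eq.~\eqref{eq}, with mass $N$, and put $c=86LN^2$. Then for all $t\ge0$
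\begin{align}
F_t(\{0\})&\le e^{ct}F_0(\{0\}),\label{atom}\\
M_{-1/2}(F_t)&\le e^{ct}\big(M_{-1/2}(F_0)+3\|\Phi\|_\infty N^2t\big).\label{moment}
\end{align}
In particular, a solution that starts without an atom at the origin never has one.
\end{theorem}

Since $86q_1\le8^{2+\eta}(1+q_1)$, estimate \eqref{atom} contains the main theorem of \cite{Cai} (Theorem 1.7 there), whose rate is $8^{2+\eta}b_0^2(1+q_1)N^2$. An estimate of the form \eqref{moment} is proved in \cite[Theorem 2.5]{Cai} by a separate computation, for $\eta\ge3/2$.

Cai and Lu \cite[Theorem 1.4(II)]{CL26} later gave a non-condensation theorem for $\Phi\in C_b^2$. Its statement does not cover Assumption \ref{assp}, which admits for instance $\wh\phi(r)=\min\{r,1\}$. We therefore compare our proof with that of \cite{Cai}, and compare with \cite{CL26} only at the level of statements (Remark \ref{scope}).

In \cite{Cai} the equation is tested with $(1-x/\vep)_+^2$. The cubic integral is cut into five parts, two of which carry the atom. The main integrands are dominated separately for $y\le z/2$ and $y>z/2$, with the help of a bound on the ratio $W(x,y,z)/W(y,x,z)$. The limit $\vep\to0$ is then taken inside each part.

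Here we bound the \emph{difference} $W(x,y,z)-W(y,x,z)$ by a constant. This follows from the triangle inequality and holds on the whole region $x\le y\le z$. It yields the linear estimate $\int\cK[\vp]\dd F^{\otimes3}\le c\int\vp\dd F$ for $\vp=(\vep+x)^{-1/2}$, without using convexity. Gronwall's lemma then applies at fixed $\vep$, and the atom appears only in the last step.

Three ingredients come from earlier work. Symmetrization of the cubic term is used in \cite{EV,Lu13}. The comparison of the two kernels at the same point $(s,\theta)$, including the ordering of the two values of $Y_*$, is found in \cite{Cai}, which builds on \cite{CL19}. The test function, and the use of the monotonicity of $\sqrt x\,\vp(x)$ in \eqref{D3} below, are from the proof of \cite[Theorem 2.5]{Cai}.

Section 2 contains the proof of Theorem \ref{main}, and Section 3 verifies Remark \ref{standard}.

\section{Non-condensation and the moment of order $-1/2$}

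We need one lemma on $W$ and one on the cubic integral.

\begin{lemma}\label{lemW}
Assume \eqref{H}. Let $0\le x\le y\le z$ with $y>0$, and put $w=x+y-z$. Then
\begin{gather}
W(y,x,z)\le32L\sqrt{z/y},\qquad W(z,x,y)\le46L\sqrt{w/x}\quad\text{if }w>0,\label{size}\\
W(x,y,z)-W(y,x,z)\le8L.\label{diff}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{H} and symmetry, $\Phi(r,\rho)\le\Phi(0,r)+L(r+\rho)\rho\le L(r+\rho)^2$. In all three kernels $s,Y_*\le2\sqrt z$, so every value of $\Phi$ that occurs in \eqref{mean} or \eqref{W2} is at most $32Lz$. This gives \eqref{size}; for the second bound note that $w>0$ implies $w\le x$ and $z\le2y$, and that $32\sqrt2<46$.

To prove \eqref{diff}, let first $x>0$. For both triples $(x,y,z)$ and $(y,x,z)$ the least of the four energies is $x$. So in both cases $I$ has length $2\sqrt x$ and equals $[\sqrt y-\sqrt x,\sqrt y+\sqrt x]$. Exchanging $x$ and $y$ replaces $u$ by $u+y-x$. Hence
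\begin{equation}\label{couple}
W(x,y,z)-W(y,x,z)=\frac1{\sqrt{yz}}\big\langle\Phi(\sqrt2s,\sqrt2Y)-\Phi(\sqrt2s,\sqrt2Y')\big\rangle,
\end{equation}
where $Y=|\alpha+e^{{\rm i}\theta}\gamma|$, $Y'=|\beta+e^{{\rm i}\theta}\gamma|$ and
\[
\alpha=\sqrt{z-u}\ \ge\ \beta=\sqrt{z-y+x-u}\ \ge\ \gamma=\sqrt{x-u}.
\]
By \eqref{W2}, the same formula holds for $x=0$, with $s=\sqrt y$ and $u=0$. Now $Y^2-Y'^2=(\alpha-\beta)(\alpha+\beta+2\gamma\cos\theta)\ge0$, and so by the triangle inequality
\[
0\le Y-Y'\le\alpha-\beta\le\sqrt{\alpha^2-\beta^2}\le\sqrt y .
\]
By \eqref{H}, the quantity averaged in \eqref{couple} is at most $2L(s+Y)(Y-Y')\le8L\sqrt{yz}$.
\end{proof}

\begin{lemma}\label{lemK}
Assume \eqref{H}. Let $0\le\vp\in C_b^1(\R)$ be non-increasing, with $\sqrt x\,\vp(x)$ non-decreasing. Then for every $F\in{\mathcal B}_1^+(\R)$
\[
\int_{\R^3}\cK[\vp]\dd F^{\otimes3}\le86L\,N(F)^2\int_{\R}\vp\dd F .
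\]
\end{lemma}

\begin{proof}
It is enough to prove
\begin{equation}\label{point}
\cK[\vp](x,y,z)+\cK[\vp](y,x,z)+\cK[\vp](z,x,y)\le86L\big(\vp(x)+\vp(y)+\vp(z)\big)
\end{equation}
and to integrate against $F^{\otimes3}$. By Remark \ref{standard}(3) both sides are symmetric in $x,y,z$, so let $x\le y\le z$. We may take $y>0$, since otherwise the left side is zero.

Put $d=\vp(x)-\vp(y)\in[0,\vp(x)]$, $p=x+z-y\in[x,z]$ and $w=x+y-z\le x$. The two monotonicity properties of $\vp$ give
\begin{align}
\Delta\vp(x,y,z)&=d+\vp(y+z-x)-\vp(z)\le d,\label{D1}\\
\Delta\vp(y,x,z)&=-d+\vp(p)-\vp(z)\le-d+\frac yz\,\vp(x),\label{D2}\\
\Delta\vp(z,x,y)&\le\vp(w)\le\sqrt{x/w}\ \vp(x)\qquad\text{if }w>0.\label{D3}
\end{align}
In \eqref{D2} we used $\vp(z)\ge\sqrt{p/z}\,\vp(p)\ge(1-y/z)\vp(p)$ and $\vp(p)\le\vp(x)$. If $w\le0$, then $\cK[\vp](z,x,y)=0$. By Lemma \ref{lemW}, the left side of \eqref{point} is therefore at most
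\[
\big(W(x,y,z)-W(y,x,z)\big)d+32L\sqrt{y/z}\,\vp(x)+46L\vp(x)\le(8+32+46)L\vp(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that Assumption \ref{assp} implies \eqref{H} with $L=b_0^2q_1$. Since $\eta\ge1$, we have $0\le\wh\phi(r)\le b_0r$. Thus $\Phi(0,0)=0$, and for $r>0$
\[
\limsup_{a\downarrow1}\frac{\wh\phi(ar)-\wh\phi(r)}{(a-1)r}\le k'(1)\frac{\wh\phi(r)}r\le\frac{b_0q_1}2 .
\]
As $\wh\phi$ is continuous, this bound on its upper right derivative gives $\wh\phi(\rho)-\wh\phi(\sigma)\le\frac12b_0q_1(\rho-\sigma)$ for $\rho\ge\sigma\ge0$. The inequality $P^2-Q^2\le2P(P-Q)$ then yields
\[
\Phi(r,\rho)-\Phi(r,\sigma)\le2\big(\wh\phi(r)+\wh\phi(\rho)\big)\big(\wh\phi(\rho)-\wh\phi(\sigma)\big)\le b_0^2q_1(r+\rho)(\rho-\sigma).
\]

Now assume \eqref{H}. For $\vep>0$ the function $\vp_\vep(x)=(\vep+x)^{-1/2}$ is admissible in Definition \ref{def} and in Lemma \ref{lemK}. By \eqref{mean} and \eqref{W2}, $\sqrt x\,W(x,y,z)\le\|\Phi\|_\infty/\sqrt{\max\{y,z\}}$ for $0<x<y+z$. Hence for $y+z>0$
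\[
\cJ[\vp_\vep](y,z)\le\frac{\|\Phi\|_\infty}{2\sqrt{\max\{y,z\}}}\int_0^{y+z}\Big(\frac1{\sqrt x}+\frac1{\sqrt{x_*}}\Big)\dd x\le3\|\Phi\|_\infty,
\]
while $\cJ[\vp_\vep](0,0)=0$. By \eqref{weak} and Lemma \ref{lemK}, the function $m(t)=\int\vp_\vep\dd F_t$ satisfies $m'\le3\|\Phi\|_\infty N^2+cm$. Therefore
\[
\int_{\R}\frac{{\rm d}F_t(x)}{\sqrt{\vep+x}}\le e^{ct}\bigg(\int_{\R}\frac{{\rm d}F_0(x)}{\sqrt{\vep+x}}+3\|\Phi\|_\infty N^2t\bigg).
\]
Letting $\vep\downarrow0$ gives \eqref{moment} by monotone convergence. Multiplying by $\sqrt\vep$ before letting $\vep\downarrow0$ gives \eqref{atom}, because $1\ge\sqrt{\vep/(\vep+x)}\downarrow{\bf 1}_{\{0\}}(x)$.
\end{proof}

\begin{remark}\label{scope}
Condition \eqref{H} holds in two further cases.

(1) Let $\wh\phi$ be bounded and $\ell$-Lipschitz, of either sign, with $\wh\phi(0)=0$. Then $P^2-Q^2\le2|P||P-Q|$ gives \eqref{H} with $L=2\ell^2$. This covers every real radial potential with $(1+|{\bf x}|)\phi\in L^1({\mathbb R}^3)$ and $\int\phi\dd{\bf x}=0$.

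(2) Let $\Phi\in C_b^2$ with $\Phi\le\min\{1,(r^2+\rho^2)^\eta\}$ and $\eta\ge1$, as in \cite{CL26}. Then $\Phi(0,0)=\partial_\rho\Phi(0,0)=0$, so \eqref{H} holds with $L$ a bound for the second derivatives of $\Phi$. Thus we also obtain non-condensation for this class. Our rate depends on $L$; we do not claim the numerical rate $48\sqrt2N^2$ stated there.
\end{remark}

\begin{remark}
Working with differences also avoids a flawed step. The ratio bound in \cite[Lemma 2.1]{Cai} is derived from $Y/Y'\le\sqrt{z/(z-y)}$, which can fail near $\theta=\pi$. For $(x,y,z)=(1,8,16)$, $s=\sqrt7$ and $\theta=\pi$, one finds $Y/Y'=3/2>\sqrt2$. Theorem \ref{main} shows that the non-condensation theorem itself is unaffected.
\end{remark}

\section{Standard properties of the kernel}

We verify the three statements of Remark \ref{standard}. Only \eqref{B} is used.

(1) Let $xyzx_*>0$, so that $x-y=z-x_*$. For $s>0$, the condition $u\le x$ means $(s-\sqrt x)^2\le y\le(s+\sqrt x)^2$, that is, $s$ lies in the first interval defining $I$. Likewise $u\le z$ means that $s$ lies in the second. The endpoints of each interval have product $|x-y|$, so one interval contains the other. Their lengths are $2\sqrt{\min\{x,y\}}$ and $2\sqrt{\min\{z,x_*\}}$.

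(2) If $x_*=0$, then $W=0$ except at the triples $(x,0,x)$ and $(x,x,0)$, where $\Delta\vp=0$. Let $x_*>0$ and $W\ne0$, and let $\mu>0$ be the median of $x,y,z$. Then $W\le\|\Phi\|_\infty/\mu$ by \eqref{mean} and \eqref{W2}. Since $x<y+z$,
\[
|\Delta\vp|\le2\|\vp'\|_\infty\min\{|x-y|,|x-z|\}\le2\|\vp'\|_\infty\,\mu .
\]

(3) For $xyzx_*=0$ the symmetry is read off from \eqref{W2}. Otherwise put, for $s,\tau>0$,
\[
D=x-\frac{(x-y+s^2)^2}{4s^2}-\frac{(x-z+\tau^2)^2}{4\tau^2}.
\]
Expanding gives $4\tau^2D=4(x-u)(z-u)-(\tau^2-x-z+2u)^2$. Also $Y_*^2=x+z-2u+2\sqrt{(x-u)(z-u)}\cos\theta$. It follows that $(s,\theta)\mapsto(s,\tau)=(s,Y_*)$ maps the interior of $I\times[0,\pi]$ bijectively onto $\{D>0\}$, with $|\partial\tau/\partial\theta|=\sqrt D$. Hence
\[
W(x,y,z)=\frac1{2\pi\sqrt{xyz}}\iint_{\{D>0\}}\frac{\Phi(\sqrt2s,\sqrt2\tau)}{\sqrt D}\dd s\dd\tau,
\]
and this is unchanged when $(y,s)$ and $(z,\tau)$ are exchanged.

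\end{document}
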